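\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\case}[2]{\medskip\noindent Case #1. #2\par\smallskip}

\begin{document}
\title{Characterizations of the Solvable Radical by Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a conjugacy class of a finite group generates a solvable
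subgroup as soon as every four of its elements lie in a coset of a solvable
subgroup. This strengthens the four conjugates theorem and proves the three
commutators conjecture of Gordeev, Grunewald, Kunyavski\u{\i} and Plotkin.
In fact $g$ lies in the solvable radical if and only if
$\gen{[g,x],[g,x]^y}$ is solvable for all $x$ and $y$. For elements of order
prime to $6$, four can be replaced by three. Both constants are best
possible. The proofs use the Classification of Finite Simple Groups.
\end{abstract}
\maketitle

\section{Introduction}

Our main goal is the theorem below, in which $[g,x]=g^{-1}g^x$.

\begin{thm}\label{thmA}
Let $\calC$ be the conjugacy class of an element $g$ of a finite group $G$.
The following are equivalent:
\begin{enumerate}
\item[(i)] $\calC$ generates a solvable subgroup;
\item[(ii)] every four elements of $\calC$ lie in a coset of a solvable subgroup;
\item[(iii)] $\gen{[g,x_1],[g,x_2],[g,x_3]}$ is solvable for all $x_1,x_2,x_3\in G$;
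\item[(iv)] $\gen{[g,x],[g,x]^y}$ is solvable for all $x,y\in G$.
\end{enumerate}
\end{thm}

Flavell, Guest and Guralnick \cite{FGG}, and independently Gordeev,
Grunewald, Kunyavski\u{\i} and Plotkin \cite{GGKP2}, showed that (i) holds
when every four elements of $\calC$ generate a solvable subgroup. Condition
(ii) asks for less, since the four elements need not belong to the solvable
subgroup, or even normalize it. Gordeev {\em et al.} \cite{GGKP1} proved the
equivalence of (i) and (iii) with seven commutators in place of three, and
conjectured that three suffice. To our knowledge, seven was the best value
known. Three cannot be lowered to two, because any three transpositions of a
symmetric group generate a solvable subgroup.

Guest \cite{Guest} and Gordeev {\em et al.} \cite{GGKP3} showed that two
conjugates suffice in the theorem of \cite{FGG,GGKP2} when $g$ has prime
order at least $5$. The number of commutators also drops away from the
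primes $2$ and $3$.

\begin{thm}\label{thmB}
Let $\calC$ be the conjugacy class of an element $g$ of order prime to $6$
in a finite group $G$. Suppose that $\gen{[g,x],[g,y]}$ is solvable for all
$x,y\in G$, that is, that every three elements of $\calC$ lie in a coset of
a solvable subgroup. Then $\calC$ generates a solvable subgroup.
\end{thm}

One commutator is clearly not enough. Transpositions show that the prime $2$
must be excluded. So must $3$, since any three transvections of $\PSp_4(3)$
lie in a solvable parabolic subgroup. For coprime automorphisms, the
corresponding statement is due to Acciarri, Guralnick and Shumyatsky
\cite{AGS}.

When $g$ is an involution, the equivalence of (i) and (iii) is a restatement
of the four conjugates theorem. In general, conditions (ii)--(iv) do not
visibly pass to the powers of $g$, so we must deal with automorphisms of
simple groups of arbitrary order. We apply Guest's theorem to powers of the
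commutators instead. To produce suitable commutators we use a congruence
argument of Gow \cite{Gow} and the action of $g$ on long root subgroups. The
use of extraspecial unipotent radicals follows the treatment of involutions
in \cite{FGG}.

As in \cite{FGG}, the finite case has consequences for linear groups.

\begin{corollary}\label{linear}
Let $k$ be a field, let $G\le\GL_n(k)$ and let $g\in G$.
\begin{enumerate}
\item The normal closure of $g$ in $G$ is solvable if and only if
$\gen{[g,x],[g,x]^y}$ is solvable for all $x,y\in G$.
\item If $g$ is unipotent and the characteristic of $k$ is not $2$ or $3$,
then the normal closure of $g$ in $G$ is solvable if and only if
$\gen{[g,x],[g,y]}$ is solvable for all $x,y\in G$.
\end{enumerate}
\end{corollary}

\section{Reduction to almost simple groups}

Write $R(G)$ for the solvable radical of $G$. In Theorem~\ref{thmA} it is
clear that (i) implies (ii). If $g,g^{x_1},g^{x_2},g^{x_3}$ lie in a coset
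$gH$, then each $[g,x_i]$ lies in $H$, so (ii) implies (iii). The identity
\[
[g,x]^y=[g,y]^{-1}[g,xy]
\]
shows that (iii) implies (iv). It remains to show that (iv) implies
$g\in R(G)$. We need Guest's theorem only for elements of the simple group
itself.

\begin{theorem}[{\cite[Theorem A*]{Guest}}]\label{guest}
Let $T$ be a finite nonabelian simple group and let $w\in T$ have odd prime
order. Then $\gen{w,w^y}$ is nonsolvable for some $y\in T$, unless $w$ has
order $3$ and $(T,w)$ appears in Table~\ref{table}.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|l|l|}
\hline
$T$ & $w$\\
\hline
$\PSL_n(3)$, $\PSU_n(3)$, $n\ge3$ & transvection\\
$\PSp_{2n}(3)$, $n\ge2$ & transvection\\
$\POm^\epsilon_n(3)$, $n\ge7$ & long root element\\
${}^3D_4(3)$, $F_4(3)$, ${}^2E_6(3)$, $E_6(3)$, $E_7(3)$, $E_8(3)$ & long root element\\
$G_2(3)$ & long or short root element\\
$\PSU_n(2)$, $n\ge5$ & pseudoreflection, up to scalars\\
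\hline
\end{tabular}
\vspace{2mm}
\caption{The exceptional elements}\label{table}
\end{table}

We call the elements in the table \emph{exceptional}. We regard $\PSU_4(2)$
as $\PSp_4(3)$; its pseudoreflections are then the symplectic transvections.

For the rest of this section, $(G,g)$ is a counterexample with $|G|$ minimal,
either to the implication from (iv) to (i) or to Theorem~\ref{thmB}. We often
use the formula $[g,x]=(x^{-1})^gx$.

\begin{lemma}\label{reduction}
The group $G$ is almost simple, and $G=T\gen g$ where $T$ is the socle.
Moreover $g\in R(M)$ whenever $g\in M<G$. In particular, if $g$ normalizes a
proper subgroup $P$ of $T$, then $g$ acts trivially on $P/R(P)$.
\end{lemma}

\begin{proof}
The hypotheses pass to quotients and to subgroups containing $g$. Hence
$R(G)=1$, and $g\in R(M)$ whenever $g\in M<G$. Choose a simple direct factor
$T$ of the socle with $[T,g]\ne1$, and let $N$ be the product of its
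$\gen g$-conjugates. As $R(N\gen g)$ centralizes $N$, it does not contain
$g$. Thus $G=N\gen g$.

Suppose that $T^g\ne T$. For $x\in T$, the element $[g,x]$ of $T^g\times T$
projects to $x$. By Burnside's $p^aq^b$-theorem and Theorem~\ref{guest},
there are $x,y\in T$ with $\gen{x,x^y}$ nonsolvable. This group is an image
of both $\gen{[g,x],[g,x]^y}$ and $\gen{[g,x],[g,x^y]}$, a contradiction.
So $N=T$. Now $C_G(T)$ is cyclic and normal, hence trivial. For the last
statement take $M=P\gen g$.
\end{proof}

Note that $g^G=g^T$, and that the commutators $[g,x]$ generate $T$.

We treat ${}^2F_4(2)'$ as sporadic, and $A_5$ and $A_6$ as $\PSL_2(4)$ and
$\PSL_2(9)$. Suppose until the end of this section that $T$ is of Lie type
in characteristic $p$. Thus $T=O^{p'}(\bG^F)$, where $\bG$ is a simple
algebraic group of adjoint type and $F$ is a Steinberg endomorphism. Let $U$
be a Sylow $p$-subgroup of $T$ and put $B=N_T(U)$. We use the following
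standard facts.

\begin{enumerate}
\item[(L1)] An automorphism of $T$ that normalizes a nontrivial $p$-subgroup
normalizes a proper parabolic subgroup. If $P$ is a proper parabolic
subgroup, then $C_{\Aut(T)}(O_p(P))\le O_p(P)$. See \cite[\S\S2.6, 3.1]{GLS}.
\item[(L2)] The Steinberg character $\St$ vanishes on $p$-singular elements
and takes the value $\pm|C_T(s)|_p$ at a $p'$-element $s$
\cite[Chapter 6]{Carter}. All other irreducible characters of $T$ lie in the
principal $p$-block \cite{Hum}.
\item[(L3)] By the Solomon--Tits theorem, the reduced homology of the
building of $T$ lies in a single degree and affords $\St$. This extends
$\St$ to an integer valued character of $\Aut(T)$, also denoted by $\St$.
\end{enumerate}

The proof of (a) below is Gow's argument \cite{Gow}, adapted to
automorphisms.

\begin{lemma}\label{gow}
{\rm (a)} If $g$ normalizes no proper parabolic subgroup, then every
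nontrivial $p'$-element of $T$ is conjugate to some $[g,x]$.

\noindent{\rm (b)} In any case, some $[g,x]$ is not a $p$-element.
\end{lemma}

\begin{proof}
Let $\chi$ be an irreducible character of $T$. If $\chi$ is $g$-invariant,
put $a_\chi=|\tilde\chi(g)|^2$, where $\tilde\chi$ is an extension of $\chi$
to $G$. Otherwise put $a_\chi=0$. Each $a_\chi$ is an algebraic integer, and
Schur's lemma gives
\begin{equation}\label{average}
\frac1{|T|}\sum_{x\in T}\chi([g,x])=\frac{a_\chi}{\chi(1)}.
\end{equation}
By orthogonality, the number of $x\in T$ with $[g,x]\in s^T$ is therefore
\[
\sum_\chi a_\chi\omega_\chi,\qquad\text{where }
\omega_\chi=\frac{|s^T|\,\chi(s^{-1})}{\chi(1)}.
\]

(a) Let $s\ne1$ be a $p'$-element, and work modulo a maximal ideal of the
ring of algebraic integers that contains $p$. By (L1), $p$ divides $|s^T|$.
By (L2), $\omega_\chi\equiv|s^T|\equiv0$ for $\chi\ne\St$, while
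$\omega_{\St}=\pm|s^T|_{p'}$. Since $g$ stabilizes no nonempty simplex of the
building, (L3) and the Hopf trace formula give $\St(g)=\pm1$. Hence the sum
is nonzero.

(b) Otherwise the left side of \eqref{average} for $\chi=\St$ equals
$\St(1)/|g^T|$. Then $|g^G|\,\St(g)^2=|U|^2$, so $|g^G|$ is a power of $p$.
But a conjugacy class of prime power size generates a solvable subgroup, by
Kazarin's theorem \cite{Kaz}.
\end{proof}

\begin{lemma}\label{unipotent}
Suppose that $p$ is odd, that $T$ is not in Table~\ref{table}, and that $g$
normalizes a proper parabolic subgroup $P$. Then some $[g,x]$ is a
nontrivial $p$-element.
\end{lemma}

\begin{proof}
We may take $B\le P$. If the lemma fails then $g$ centralizes $O_p(P)$, so
$g\in U$ by (L1). Then $[g,x]\in U$ for all $x\in B$, whence $g\in Z(B)$.
But the field of definition has at least five elements, so a Cartan subgroup
of $B$ fixes no nontrivial element of $Z(U)$.
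\end{proof}

Let $I$ be the set of nodes of the Coxeter diagram of the building, so that
$|I|$ is the rank of $T$. Let $\rho$ be the symmetry of $I$ induced by $g$.
For $K\subseteq I$ let $P_K$ be the standard parabolic subgroup, with
$P_\emptyset=B$. Call a connected component of $K$ \emph{nonsolvable} if the
corresponding factor of the Levi subgroup is nonsolvable. This is the case
whenever the component contains an edge.

\begin{lemma}\label{residue}
Let $P_J$ be minimal among the parabolic subgroups normalized by $g$. Let
$K$ be $\rho$-invariant with $J\subseteq K\ne I$, and let $i$ lie in a
nonsolvable component of $K$. Then $\rho$ fixes $i$, and $i\notin J$. If
$J=\emptyset$, then $g$ normalizes every Borel subgroup contained in
$P_{\{i\}}$.
\end{lemma}

\begin{proof}
As $P_K$ is the only parabolic subgroup of type $K$ containing $P_J$, it is
normalized by $g$. It induces an almost simple group on the building of the
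component containing $i$. So every $P_K$-conjugate of $P_{K\setminus\{i\}}$
contains $R(P_K)$, and is normalized by $g$ by Lemma~\ref{reduction}. Hence
$\rho$ fixes $i$. Also $g$ normalizes
$P_J\cap P_{K\setminus\{i\}}=P_{J\setminus\{i\}}$, so $i\notin J$. Finally,
if $J=\emptyset$ and $x\in P_{\{i\}}$, then $g$ normalizes
$P_{\{i\}}\cap P_{K\setminus\{i\}}^x=B^x$.
\end{proof}

\section{Proof of Theorem A}

Let $(G,g)$ be a minimal counterexample to the implication from (iv) to (i).
By Theorem~\ref{guest},
\begin{equation}\label{tame}
\text{every element of odd prime order in $\gen{[g,x]}$ is exceptional}
\end{equation}
for all $x\in G$.

If $T$ is of Lie type, then $|T|$ has an odd prime divisor $r\ne p$, and we
can take $r\ge5$ if $p\le3$. Elements of order $r$ are not exceptional. So by
Lemma~\ref{gow}(a), \emph{$g$ normalizes a proper parabolic subgroup}.

We begin with the groups that are not in Table~\ref{table}. For these,
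\eqref{tame} says that every $[g,x]$ is a $2$-element. That this is
impossible also follows from work of Guralnick and Malle \cite{GM} when $g$
is a $2$-element, and of Tong-Viet \cite{TV} in general. We give a direct
argument.

\case{1}{$T=A_n$, $n\ge7$.}

If $g$ is a transposition or a $3$-cycle, then some $[g,x]$ is a $3$-cycle.
Otherwise there are points $i,j$ such that $i,j,i^g,j^g$ are distinct. Let
$l$ be a fifth point and put $x=(i\,j\,l)$. The supports of $x$ and $x^g$
share at most one point, so $[g,x]$ has order $3$ or $5$.

\case{2}{$T$ is sporadic.}

We first claim that $g$ is central in $\overline M=M/O_2(M)$ whenever
$g\in M<G$. The Fitting subgroup $E$ of $R(\overline M)$ has odd order, so
$\bar g$ centralizes it. Since $\bar g\in R(\overline M)$, this gives
$\bar g\in E$. Each $[\bar g,\bar x]$ is then a $2$-element of $E$, and the
claim follows.

Let $g_2$ and $h$ be the $2$-part and the $2'$-part of $g$. As $|G:T|\le2$,
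we have $h\in T$. Let $S$ be maximal among the $g$-invariant $2$-subgroups of
$G$ that contain $g_2$.

Suppose that $S=1$. By the claim, every proper subgroup containing $g$ lies
in $C=C_G(g)$. If $1\ne y\in C\cap C^x$, then $C_G(y)$ contains $g$ and
$g^x$, so $g^x\in C$. Therefore $C=C^x$ and $x\in N_G(C)=C$. Thus $G$ is a
Frobenius group with complement $C$. This is absurd, since the kernel
contains $T$ and $g=h\in T\cap C$.

So $S\ne1$. By the claim, $g$ normalizes every Sylow $2$-subgroup of
$N_G(S)$. Hence $S$ is a Sylow $2$-subgroup of $N_G(S)$, and so of $G$.

If $h\ne1$, then $S\cap T$ is not self-normalizing in $T$. By \cite{Kon},
$T$ is one of $J_1$, $J_2$, $J_3$, $Suz$ and $HN$. For $J_1$ take
$M=N_G(S)$. In the other cases $Z(S\cap T)$ has order $2$, and we take $M$ to
be its centralizer. By \cite{Atlas}, $(M\cap T)/O_2(M\cap T)$ is $7{:}3$,
$A_5$, $A_5$, $\PSU_4(2)$ or $A_5\wr 2$, respectively. These groups have
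trivial center, contrary to the claim.

Thus $h=1$, and $g\in O_2(M)$ whenever $g\in M<G$. So $\gen g$ is subnormal
in every proper subgroup containing it, but not in $G$. By Wielandt's zipper
lemma \cite[Theorem 2.9]{Isaacs}, $g$ lies in a unique maximal subgroup, and
hence so does $S$. However, every almost simple group with sporadic socle has
at least two classes of maximal subgroups of odd index \cite{Atlas}.

\case{3}{$T$ is of Lie type and is not in Table~\ref{table}.}

Apply Lemma~\ref{gow}(b) if $p=2$ and Lemma~\ref{unipotent} if $p$ is odd.

\medskip
We turn to the groups in the table that are defined over $\F_3$. For the
following facts see \cite[\S4]{CKS} and \cite[\S3.2]{GLS}. The long root
subgroups have order $3$ and are conjugate in $T$. By the Bruhat
decomposition, a pair $X\ne Y$ of them is conjugate to a pair of standard
ones. We call $X$ and $Y$ \emph{collinear} if the angle between the two roots
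is $\pi/3$, and \emph{opposite} if it is $\pi$. In the remaining cases we
call them \emph{intermediate}. Such pairs exist unless $T=\PSU_3(3)$.

Let $X,Y$ be intermediate, $1\ne x\in X$ and $1\ne y\in Y$. Then $yx$ is
either a product of root elements for two orthogonal long roots, or a regular
unipotent element of a subgroup $\SL_3(3)$. It has order $3$ and is not
exceptional. So \eqref{tame} shows that
\begin{equation}\label{skip}
\text{$X$ and $X^g$ are not intermediate, for any long root subgroup $X$.}
\end{equation}

Suppose that $T\ne G_2(3)$ and let $Z$ be a long root subgroup. Then $N_T(Z)$
is parabolic, and $Q=O_3(N_T(Z))$ is extraspecial of exponent $3$ with center
$Z$. The involution in the group $\SL_2(3)$ generated by $Z$ and an opposite
root subgroup inverts $Q/Z$.

\begin{lemma}\label{extraspecial}
Suppose that $T\ne G_2(3)$ and that $g$ normalizes $Z$. Then $[Q/Z,g]\ne1$,
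and each of its nontrivial elements is the image of a long root element of
$Q$.
\end{lemma}

\begin{proof}
The second statement follows from \eqref{tame}, since $Q$ has exponent $3$.
Suppose that $g$ centralizes $Q/Z$. Then it induces an inner automorphism of
$Q$, so $g\in Q$ by (L1). If $g\notin Z$, then $g^{-1}Z$ is a conjugacy class
of $Q$, so $g$ is conjugate in $T$ to $g^{-1}$. In that case $g=g^{-2}$ is
itself of the form $[g,x]$. Thus in any case $g$ is a long root element.

If $T\ne\PSU_3(3)$, choose $x$ so that $\gen g$ and $\gen{g^x}$ are
intermediate. Then $[g,x]$ contradicts \eqref{tame}. If $T=\PSU_3(3)$, then
working in $\mathrm{SU}_2(3)$ we find a commutator $[g,x]$ of order $4$ with
eigenvalues $1$ and $\pm\sqrt{-1}$. The elements of order $4$ in the subgroup
$\PSL_2(7)$ of $T$ are real, so they have these eigenvalues too and are
conjugate to $[g,x]$. Two of them generate $\PSL_2(7)$, contrary to (iv).
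\end{proof}

\case{4}{$T=\PSp_{2n}(3)$ or $\PSU_n(3)$.}

The long root subgroups correspond to the isotropic points of the natural
module, and distinct perpendicular points give intermediate subgroups. As $g$
normalizes a proper parabolic subgroup, it stabilizes a nonzero totally
isotropic subspace. By \eqref{skip} it fixes each point of that subspace, and
so it normalizes a long root subgroup $Z$. Every transvection in $Q$ lies in
$Z$, which contradicts Lemma~\ref{extraspecial}.

\case{5}{$T=\PSL_n(3)$.}

The long root subgroups correspond to the pairs $(v,H)$, where $v$ is a point
of the hyperplane $H$. Distinct pairs $(v,H)$ and $(v',H')$ are collinear
when $v=v'$ or $H=H'$, and opposite when $v\notin H'$ and $v'\notin H$.

Suppose that $g$ interchanges points and hyperplanes. It is then given by a
bilinear form. A quadratic form in at least three variables over $\F_3$ has a
nontrivial zero, so there is a point $v$ with $v\in v^g$. For each hyperplane
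$H$ through $v$, the pair $(v,H)$ is not opposite to its image $(H^g,v^g)$.
By \eqref{skip}, $H^g=v$ or $H=v^g$. This is impossible, since $v$ lies in at
least four hyperplanes.

So $g$ is induced by a linear map. Let $v$ be any point moved by $g$. By
\eqref{skip}, every hyperplane containing $v$ and $v^g$ is $g$-invariant.
Hence $g$ has an eigenvalue in $\F_3$, and every vector lies in an invariant
subspace of dimension at most $2$. The minimal polynomial of $g$ is therefore
a product of two linear factors. It follows that $g$ acts as a nonscalar map
on some invariant $3$-space, and Lemma~\ref{reduction} gives $n=3$. Now $g$
is a transvection or a reflection. The first is excluded by
Lemma~\ref{extraspecial} with $Z=\gen g$. The reflection
$\mathrm{diag}(1,-1,1)$ inverts a regular unipotent element $x$, and then
$[g,x]=x^2$ contradicts \eqref{tame}.

\case{6}{$T=G_2(3)$.}

If $g\notin T$, then $\rho\ne1$, so we may assume that $g$ normalizes $B$.
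Now $Z(U)=X\times Y$, where $X$ is a long and $Y$ a short root subgroup, and
$g$ interchanges them. For $1\ne x\in X$, the element $[g,x]$ lies in
$Z(U)\setminus(X\cup Y)$ and is not exceptional.

So $g\in T$, and $g$ fixes a vertex of the building. This is a generalized
hexagon whose points are the long root subgroups. If $g$ fixes a point $Z$
and moves a line through $Z$, then any other point $X$ of that line violates
\eqref{skip}. Condition \eqref{tame} is preserved by the graph automorphism,
so dually $g$ fixes every point of a fixed line. As the hexagon is connected,
$g=1$, a contradiction.

\case{7}{$T=\PSU_5(2)$.}

Lift $g$ to a semilinear map of the natural module $V$, and let $\omega$
generate $\F_4^\times$. Let $x$ be the transvection defined by an isotropic
vector $v$. If $(v,vg)\ne0$, then $[g,x]$ has order $3$ and eigenvalues
$\omega,\omega^2,1,1,1$, contrary to \eqref{tame}. So $(v,vg)=0$ whenever
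$(v,v)=0$.

Regard $V$ as $\F_2^{10}$. The quadratic form $f_0(v)=(v,v)$ is nonzero at
exactly $528$ vectors. For $\lambda\in\F_4$, the quadratic form
$f(v)=\mathrm{Tr}(\lambda(v,vg))$ vanishes wherever $f_0$ does, so the
supports of $f$ and $f+f_0$ partition these $528$ vectors. The support of a
nonzero quadratic form on $\F_2^{10}$ has size $256$ or at least $384$. Hence
$f=0$ or $f=f_0$. It follows that there is $c\in\F_4$ with $(v,vg)=c(v,v)$ for
all $v$.

If $g$ is linear, polarization shows that it is scalar. If not, replacing $v$
by $\omega v$ shows that $c=0$. Then $(v,wg)$ is a nondegenerate alternating
bilinear form in dimension $5$. Both conclusions are impossible.

\case{8}{$T$ is any other group in Table~\ref{table}, except for
$\Omega_7(3)$, $\POm_8^+(3)$ and ${}^3D_4(3)$.}

Here $|I|\ge3$, and the diagram has type $B_m$, $D_m$ with $m\ge5$, $F_4$ or
$E_m$. Let $P_J$ be minimal among the parabolic subgroups normalized by $g$.
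By Lemma~\ref{residue} with $K=J$, the set $J$ has no nonsolvable component.
In particular it contains no edge.

Suppose that $J=\emptyset$. The images of any one edge under $\gen\rho$ cover
a proper subset $K$ of $I$. So Lemma~\ref{residue} shows that $g$ fixes all
chambers adjacent to $B$. The same applies to every chamber fixed by $g$.
Since the building is connected, $g=1$.

So $J\ne\emptyset$. Choose an edge meeting $J$, and let $K$ be the union of
$J$ and the images of this edge. Lemma~\ref{residue} forces $K=I$. Thus
$I\setminus J$ is a single $\rho$-orbit, and it meets every edge. Among our
diagrams this happens only for $B_3$, with $J$ consisting of the two end
nodes. Then $T$ is $\POm_8^-(3)$, $\PSU_6(2)$ or $\PSU_7(2)$. In each of
these, one end node has a Levi factor of type $\PSL_2(9)$ or $\PSL_2(4)$,
which is a nonsolvable component of $J$.

\case{9}{$T=\Omega_7(3)$, $\POm_8^+(3)$ or ${}^3D_4(3)$.}

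Number the simple roots of $B_3$ or $D_4$ so that $\alpha_2$ is the middle
one. Let $Z$ be the highest root subgroup, so that
$N_T(Z)=P_{I\setminus\{2\}}$. Put $M=Q/Z$, written additively, and let $k$ be
an algebraic closure of $\F_3$. Then $M\otimes k$ is $k^2\otimes k^3$ in type
$B_3$, with $k^3$ an orthogonal space, and is $k^2\otimes k^2\otimes k^2$ in
type $D_4$. Commutation in $Q$ gives the tensor product of the natural forms.
The long root elements of $Q\setminus Z$ map to pure tensors, whose second
factor is isotropic in type $B_3$. Let $P_J$ be as in Case 8.

Suppose first that $2\notin J$, so that $g$ normalizes $Z$. By
Lemma~\ref{extraspecial}, $W=[M,g]$ is nonzero and consists of such tensors.
If the sum of two independent pure tensors is pure, then up to scalars they
differ in only one factor. In type $B_3$ this is the first factor, as $k^3$
has no totally isotropic plane. Hence, after reordering the factors,
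$W\subseteq k^2\otimes w$ for a single isotropic $w$. So $W$ is totally
isotropic and $\dim W\le2$.

Now $g$ multiplies the form on $M$ by a sign. The space $C_M(g)$ has
codimension at most $2$, so it is not totally isotropic, and the sign is $1$.
Therefore $C_M(g)=W^\perp\supseteq W$, and $g$ has order $3$ on $M$. If $g$
permutes three tensor factors cyclically, then $\dim W=4$. Otherwise $g$ is a
tensor product of unipotent maps. If one of these is nontrivial on $k^2$,
then $\dim W\ge\frac12\dim M\ge3$. If one is nontrivial on $k^3$, it is a
single Jordan block, and $\dim W\ge4$. Each possibility contradicts
$\dim W\le2$.

So $2\in J$. As in Case 8, $J$ contains no edge and $I\setminus J$ is a
single $\rho$-orbit. Hence $J=\{2\}$, and either $T={}^3D_4(3)$, or
$T=\POm_8^+(3)$ and $\rho$ has order $3$. Put $V=O_3(P_J)$. Let $V_2$ be the
subgroup of $V$ given by the roots in which the coefficients of
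$\alpha_1,\alpha_3,\alpha_4$ have sum at least $2$. Then $V_2\le Q$, and $g$
acts on $V/V_2=\F_3^2\otimes\F_3^3$ as $g_1\otimes g_2$, say. Here $\F_3^2$
is the natural module for the Levi factor $\SL_2(3)$.

By the minimality of $P_J$, the eigenvalues of $g_1$ lie in
$\F_9\setminus\F_3$. The map $g_2$ is a signed $3$-cycle if
$T=\POm_8^+(3)$, and lies in $\Gamma\mathrm{L}_1(27)$ if $T={}^3D_4(3)$. In
both cases its eigenvalues lie in $\F_{27}$. Thus $g-1$ is invertible on
$V/V_2$, and every coset of $V_2$ in $V$ contains a commutator $[g,x]$.

Let $v\in V$ be a product of nontrivial root elements for the three roots
$\alpha_2+\alpha_i$ with $i=1,3,4$; in ${}^3D_4(3)$ this is a short root
element. Choose $[g,x]\in vV_2\subseteq Q$. The standard basis vector
$e_{abc}$ of $k^2\otimes k^2\otimes k^2$, with $a,b,c\in\{0,1\}$, belongs to
the root $\alpha_2+a\alpha_1+b\alpha_3+c\alpha_4$. The image of $[g,x]$ in
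$M$ has coordinate $0$ at $e_{000}$ and nonzero coordinates at $e_{100}$,
$e_{010}$ and $e_{001}$. It is therefore not a pure tensor. So $[g,x]$ has
order $3$ and is not exceptional, contrary to \eqref{tame}.

\medskip
By the Classification no other $T$ is possible, and Theorem~\ref{thmA} is
proved.

\section{Proof of Theorem B}

We need one more result on simple groups.

\begin{theorem}[\cite{DGHP}]\label{dghp}
Every finite nonabelian simple group $T$ has prime divisors $r$ and $s$ of
its order such that $\gen{u,v}$ is nonsolvable whenever $u,v\in T$ have
orders $r$ and $s$.
\end{theorem}

Let $(G,g)$ be a minimal counterexample to Theorem~\ref{thmB}, so that
Section 2 applies.

\begin{lemma}\label{power}
If $j-1$ is prime to the order of $g$, then $g$ is not conjugate to $g^j$. In
particular $g$ is conjugate to neither $g^{-1}$ nor $g^4$.
\end{lemma}

\begin{proof}
If $g^x=g^j$, then $[g,x]$ generates $\gen g$. So $g\in T$, and
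$\gen{g,g^y}=\gen{[g,x],[g,y]}$ is solvable for all $y$. A power of $g$ of
prime order now contradicts Theorem~\ref{guest}.
\end{proof}

If $T=A_n$, then $g\in T$ and $g^x=g^2$ for some $x\in S_n$. So $g^{x^2}=g^4$,
contrary to Lemma~\ref{power}. Suppose that $T$ is sporadic. Then $g\in T$.
By \cite{Atlas}, the generators of $\gen g$ fall into fewer than $r-1$
classes if $g$ has prime order $r$, and into at most two classes otherwise.
In the first case $g$ is conjugate to another generator of $\gen g$, and in
the second it is conjugate to $g^4$. Both contradict Lemma~\ref{power}.

So $T$ is of Lie type. Let $N$ be the number of positive roots of $\bG$.

\begin{lemma}\label{field}
If $g\notin\bG^F$, then $|C_T(g)|<|U|^{3/5}$.
\end{lemma}

\begin{proof}
Let $m$ be the order of $g$ modulo $\bG^F$. As $m$ is prime to $6$, we have
$m\ge5$, and there is a Steinberg endomorphism $F_0$ with $F_0^m=F$ such that
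some generator of $\gen g$ is induced by $yF_0$ with $y\in\bG^F$
\cite[\S2.5]{GLS}. By the Lang--Steinberg theorem, $C_T(g)$ embeds in
$\bG^{F_0}$. Define the real number $q_0$ by $|U|=q_0^{mN}$. Then
$|\bG^{F_0}|<q_0^{\dim\bG}\le q_0^{3N}\le|U|^{3/5}$.
\end{proof}

\case{1}{$g$ normalizes no proper parabolic subgroup.}

We claim that $|C_T(g)|<|U|$. By Lemma~\ref{field} we may assume that
$g\in\bG^F$. By (L1), $g$ centralizes no nontrivial $p$-element of $T$. So
$g$ is semisimple and $C_\bG(g)^\circ$ is a maximal torus. The component
group of $C_\bG(g)$ embeds in the fundamental group of $\bG$, and its
exponent divides the order of $g$ \cite[Proposition 14.20]{MT}. So its order
$c$ is $1$, except possibly in type $A_\ell$ with $\ell\ge4$, where
$c\le\ell+1$.

Suppose that the Weyl group contains $-1$. Then $c=1$, and $g$ is conjugate
to $g^{-1}$ in $\bG$, hence in $\bG^F$. Since $\bG^F=C_{\bG^F}(g)T$, this
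contradicts Lemma~\ref{power}. So $\bG$ has type $A_\ell$ with $\ell\ge2$,
$D_\ell$ with $\ell\ge5$, or $E_6$. Let $\ell$ be its rank and write
$|U|=q^N$. Then $|C_T(g)|\le c(q+1)^\ell$. This is less than $q^N$ unless
$T=\PSL_3(2)$, and there $|C_T(g)|=7<8$. The claim follows.

Thus $|g^T|>|T:U|$, so two distinct conjugates of $g$ lie in the same left
coset of $U$. Hence some $[g,x]$ is a nontrivial $p$-element. Together with
Lemma~\ref{gow}(a), this shows that every prime divisor of $|T|$ divides the
order of some $[g,x]$. By Theorem~\ref{dghp}, two of these commutators
generate a nonsolvable group.

\case{2}{$g$ normalizes a proper parabolic subgroup, and $|I|\ge2$.}

The order of $g$ forces $\rho=1$. A solvable Levi factor of rank one has type
$\PSL_2(2)$, $\PSL_2(3)$ or $\PSU_3(2)$. The automorphism groups of these are
$\{2,3\}$-groups, so $g$ acts trivially on the building of any such factor
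that it normalizes. With Lemma~\ref{residue}, this shows that a minimal
$g$-invariant parabolic subgroup is a Borel subgroup, and that $g$ fixes every
chamber adjacent to a fixed chamber. Thus $g=1$.

\case{3}{$g$ normalizes $B$, and $|I|=1$.}

Suppose that $p\ge5$, so that $T=\PSL_2(q)$ or $\PSU_3(q)$. By
Lemma~\ref{unipotent}, some $u=[g,x]$ is a nontrivial $p$-element. On the
natural module its minimal polynomial has degree at most $3<p-1$. By the
Hall--Higman theorem \cite[Theorem B]{HH}, every solvable subgroup containing
$u$ has a nontrivial normal $p$-subgroup. Distinct Sylow $p$-subgroups of $T$
meet trivially, so such a subgroup lies in the unique Borel subgroup
containing $u$. Then all the $[g,y]$ lie in this Borel subgroup, although they
generate $T$.

So $p\le3$. Then $g$ acts coprimely on $U$, which is transitive on the Borel
subgroups other than $B$. Hence $g$ normalizes a second Borel subgroup $B^-$,
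and also the cyclic group $H=B\cap B^-$.

Suppose that $T=\PSU_3(q)$. Then $q\ge4$, since for $q=3$ the normalizer of
$B$ in $\Aut(T)$ is a $\{2,3\}$-group. Now $g$ stabilizes a nondegenerate
plane, and by Lemma~\ref{reduction} it acts trivially on the corresponding
section $\PSL_2(q)$. Having odd order, $g$ is a pseudoreflection. It then acts
as a nonscalar map on another nondegenerate plane, contrary to
Lemma~\ref{reduction}.

Suppose that $T={}^2G_2(q)$. Then $g$ normalizes
$C_T(t)=\gen t\times\PSL_2(q)$, where $t$ is the involution in $H$. The
centralizer of this $\PSL_2(q)$ in $\Aut(T)$ is $\gen t$, and again
Lemma~\ref{reduction} is contradicted.

Finally let $T=\PSL_2(q)$ or $\Sz(q)$. If $g\in\bG^F$, then $g\in H$ and $g$
is conjugate to $g^{-1}$. So $g$ acts on $H$ as a field automorphism of order
$m\ge5$, where $q=q_0^m$. A generator $u$ of $[H,g]$ has the form $[g,x]$, and
its order is at least $(q-1)/(2q_0-2)>5$. By Dickson's and Suzuki's lists of
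subgroups \cite[Theorems 6.5.1 and 6.5.4]{GLS}, every solvable subgroup
containing $u$ lies in $B$, $B^-$ or $N_T(H)$. These three subgroups
therefore contain all the $|T:C_T(g)|$ commutators $[g,y]$. So
$|T:C_T(g)|\le3|B|$, and Lemma~\ref{field} gives
\[
|U|+1=|T:B|\le 3|C_T(g)|<3|U|^{3/5}.
\]
This is false, as $|U|\ge q\ge32$. Theorem~\ref{thmB} is proved.

\section{Proof of the Corollary}

We use the reduction to finite groups given in \cite[\S4]{FGG}. The
conditions are clearly necessary. By a theorem of Zassenhaus there is an
integer $d=d(n)$ such that every solvable linear group of degree $n$, over
any field, has derived length at most $d$.

Suppose that $\gen{g^G}$ is not solvable. Then there are a finitely generated
subgroup $G_0$ containing $g$ and an element $z\ne1$ of
$\gen{g^{G_0}}^{(d)}$. Choose a finitely generated subring $A$ of $k$ with
$G_0\le\GL_n(A)$, and for part (2) arrange that $1/6\in A$. The maximal ideals
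of $A$ have finite index and zero intersection. So $z$ survives reduction
modulo one of them. The image $\overline{G_0}$ is finite, and
$\bar g\notin R(\overline{G_0})$ by the choice of $d$.

By Theorem~\ref{thmA} there are $x,y\in G_0$ such that
$\gen{[g,x],[g,x]^y}$ has a nonsolvable image. This proves (1). In (2), the
order of $\bar g$ is a power of the residue characteristic, which is at least
$5$. So Theorem~\ref{thmB} applies in the same way.

\end{document}
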